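\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\re}{{\mathbb R}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\title{The universal measure for Poncelet-type theorems as a discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avksentyev and Protasov on the universal invariant measure.
The circles tangent to two given ones are described by a single equation whose discriminant is, up to a constant
factor, the product of the two powers. The theorem follows by differentiating that equation. The same equation
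gives the Emch closing theorem for an arbitrary position of the circles.

\smallskip

\begin{flushright}
\noindent \textbf{AMS 2010} {\em subject classification: 53A04, 28A25, 51N15}
\end{flushright}
\end{abstract}
\bigskip

\begin{center}
\textbf{1. Introduction}
\end{center}
\medskip

A closing theorem asserts that a chain of figures which closes for one starting position does so for all of them.
It is often explained by a measure that every step of the chain preserves. For {\em Poncelet's theorem}, on polygons
inscribed in one circle and circumscribed about another, such a measure goes back to Jacobi and Bertrand,
see~\cite{Sc}. For the {\em Zigzag theorem}, on equilateral polygons whose vertices alternate between two circles,
it was found by Black, Howland, and Howland~\cite{BHH}.

Both results, as well as Steiner's porism, are special or limit cases of a theorem of Emch.
Fix two distinct circles $\alpha_0,\alpha_1$. A tangency is {\em interior} if one of the two circles lies inside
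the other. For $i\in\{0,1\}$, let $\cM_i$ consist of the circles that touch both $\alpha_0$ and $\alpha_1$
and whose number of interior tangencies with them is congruent to $i$ modulo~$2$. Given a third circle $\delta$, a
{\em circular series} is a sequence $\bx_1,\omega_1,\bx_2,\omega_2,\ldots$ in which $\omega_k\in\cM_i$ meets $\delta$
at two distinct points $\bx_k,\bx_{k+1}$, and $\omega_k\ne\omega_{k+1}$ are the two members of $\cM_i$
through~$\bx_{k+1}$. The series {\em closes after $N$ steps} if $\omega_{N+1}=\omega_1$.
\smallskip

\noindent \textbf{Theorem of Emch}~\cite{E}. {\em Suppose $\delta\notin\cM_i$. If one circular series closes after
$N$ steps, then all of them do.}
\smallskip

Emch treated disjoint circles $\alpha_0,\alpha_1$. Barth and Bauer~\cite{BB} proved the theorem for circles in general
position by means of an elliptic curve, and Protasov~\cite{P} gave an elementary geometric proof.
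The corresponding measure was discovered by Avksentyev and Protasov~\cite{AP}. Their main theorem says that the
density $1/\sqrt{|f_0f_1|}$, where $f_j$ is the power with respect to $\alpha_j$, is invariant on every circle~$\delta$.

The proof in~\cite{AP}, the only one known to us, compares the density with the distance to the line through the two
points of contact. It uses one proposition on the powers (by homothety and areas), another on circles through two fixed
points (by radical axes and similar triangles), and a passage to the limit that joins them. The directions in which the
points move, needed for Emch's theorem, are then found separately, by an inversion and two more statements on
orientations of triangles.

We replace all these steps by one identity. The family $\cM_i$ has an explicit equation $G(\bx,t)=0$, where $t$ is an
angle, and on each of its circles
$$
(\partial G/\partial t)^2 \ = \ {\rm const}\cdot f_0f_1\, .
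$$
This is checked by expanding two squares. One differentiation then gives the invariance, signs included.

The tools are classical. Differentiating a relation that is quadratic in each of two variables, so that square roots of
discriminants appear, is Euler's method for the addition theorem of elliptic integrals~\cite{Eu}; see~\cite{BZ} for its
connection with Poncelet's theorem. Signed radii come from Laguerre geometry, and envelopes of quadratic families of
circles belong to the old theory of cyclics~\cite{C}. The facts that $\cM_i$ is a conic in the space of circles and that a
step of the series is a product of two involutions are used in~\cite{BB}. Our contribution is to compute the discriminant
directly and to read the theorem of~\cite{AP} from it.

Section~2 states the theorem, and Section~3 contains its complete proof. The other two sections are supplements:
Section~4 treats cyclics, and Section~5 derives Emch's theorem. Bold letters stand for points and vectors of~$\re^2$,
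a dot for the inner product, and $\bx^{\perp}$ for the vector $\bx$ turned by $\pi/2$. The subscripts in $G_s$ and $G_t$
denote partial derivatives.

\bigskip
\begin{center}
\textbf{2. The main result}
\end{center}
\medskip

Let a circle $\omega\in\cM_i$ meet $\delta$ at two distinct points $\bx,\by$. When $\omega$ moves within $\cM_i$, these
points move along~$\delta$. We write $d\bx,d\by$ for the differentials of their oriented arc lengths.

\begin{defi}\label{d1}
A density $\rho$ on $\delta$ is invariant if $\rho(\bx)\,|d\bx|=\rho(\by)\,|d\by|$ for almost all such circles~$\omega$.
\end{defi}

\begin{theorem}[Avksentyev, Protasov]\label{th1}
Let $F=f_0f_1$. The density $\rho=1/\sqrt{|F|}$ is invariant on any circle $\delta$, for either family $\cM_i$.
More precisely, for every $\omega\in\cM_i$ meeting $\delta$ at two distinct points $\bx,\by$, we have
\begin{equation}\label{inv}
\sqrt{|F(\by)|}\ |d\bx| \ = \ \sqrt{|F(\bx)|}\ |d\by|\, .
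\end{equation}
\end{theorem}

The circles $\alpha_0,\alpha_1,\delta$ may be disjoint, intersecting or tangent. The form~(\ref{inv}) makes sense also
at the points where $\rho$ is infinite. Before the proof, let us see what the key identity means in the two classical
cases. Put $\bn=(\cos t,\sin t)$.
\smallskip

\textbf{1. Poncelet's theorem.} The tangents to the circle $|\bx|=r_0$ are given by $G=\bx\cdot\bn-r_0=0$. On such a line,
$G_t^2=(\bx\cdot\bn^\perp)^2=|\bx|^2-r_0^2=f_0$ by the Pythagorean theorem. This leads to the Jacobi-Bertrand density
$1/\sqrt{|f_0|}$.
\smallskip

\textbf{2. The Zigzag theorem.} The circles $G=|\bx-r\bn|^2-l^2=0$ touch the two concentric circles of radii $|r\pm l|$.
Here $|G_t|$ is four times the area of the triangle with vertices $0,\bx,r\bn$, and $G_t^2=-f_0f_1$ is Heron's formula.
This leads to the Black-Howland density.

\bigskip
\begin{center}
\textbf{3. Proof of the main theorem}
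\end{center}
\medskip

Call a function $\varphi(u)=A\cos u+B\sin u+C$ a {\em sinusoid}. Writing it as $\sqrt{A^2+B^2}\,\cos(u-u_0)+C$, we see that
\begin{itemize}
\item[(a)] at each of its zeros, $\varphi'^{\,2}=A^2+B^2-C^2$;
\item[(b)] if it has exactly two zeros in a period, then its slopes there are nonzero and opposite.
\end{itemize}

{\tt Step 1. The equation of the family.} Let $\alpha_0$ have center $0$ and radius $r_0>0$. Let $\alpha_1$ have center
$\bc$, and give its radius $r_1$ the sign $(-1)^i$. Put $e=r_1-r_0$ and $T=|\bc|^2-e^2$. Then
\begin{equation}\label{f01}
f_0=|\bx|^2-r_0^2\, ,\qquad f_1=f_0-2(\bc\cdot\bx+er_0)+T\, .
\end{equation}
A circle touching $\alpha_0$ at the point $r_0\bn$, where $\bn=(\cos t,\sin t)$, has center $\lambda\bn$ with $\lambda\ne0$
and signed radius $r_0-\lambda$, which is positive exactly when the tangency is interior. Its equation is
\begin{equation}\label{circ}
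f_0-2\lambda\,(\bx\cdot\bn-r_0)=0\, .
\end{equation}
By the choice of signs, it belongs to $\cM_i$ when the distance from its center to $\bc$ equals the absolute difference of
the signed radii: $|\bc-\lambda\bn|^2=(e+\lambda)^2$, that is,
\begin{equation}\label{tang}
2\lambda\,(\bc\cdot\bn+e)=T\, .
\end{equation}
Let $T\ne0$. Multiplying~(\ref{circ}) by $\bc\cdot\bn+e$, we eliminate $\lambda$ and get the equation of $\cM_i$:
\begin{equation}\label{G}
G(\bx,t)\ =\ \ba\cdot\bn+b\ =\ 0\, ,\qquad \ba=f_0\,\bc-T\bx\, ,\qquad b=f_0\,e+Tr_0\, .
\end{equation}

{\tt Step 2. The discriminant.} The function $G$ is a sinusoid in $t$. By~(a) and~(\ref{f01}), wherever $G=0$ we have
\begin{equation}\label{disc}
G_t^2\ =\ |\ba|^2-b^2\ =\ Tf_0^2-2Tf_0\,(\bc\cdot\bx+er_0)+T^2f_0\ =\ T f_0f_1\, .
\end{equation}

{\tt Step 3. Differentiation.} Parametrize $\delta$ by the polar angle $s$ about its center. On $\delta$, the coordinates
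of $\bx$ and $|\bx|^2$ are sinusoids in $s$, and hence so is $G$. By~(b), $G_s(\bx)=-G_s(\by)\ne0$. Since
$G_s\,ds+G_t\,dt=0$ at both points, it follows that
\begin{equation}\label{signed}
G_t(\by)\,d\bx\ =\ -\,G_t(\bx)\,d\by\, .
\end{equation}
Together with~(\ref{disc}), this is~(\ref{inv}).
\smallskip

It remains to consider $T=0$, when $\alpha_0$ touches $\alpha_1$. Now $|\bc|=|e|\neq 0$, so~(\ref{tang}) forces
$\bn=-\bc/e$, and the parameter of the family is $\lambda$. Let $G=f_0-2\lambda L$ be the left side of~(\ref{circ}). By~(\ref{f01}),
$f_1=f_0+2eL$. Hence on $\omega$ we have $f_0f_1=4\lambda(\lambda+e)L^2=\lambda(\lambda+e)\,G_\lambda^2$, and Step~3 applies
with $\lambda$ in place of~$t$.

{\hfill $\Box$}

\bigskip
\begin{center}
\textbf{4. Extension to cyclics}
\end{center}
\medskip

A {\em cyclic} is a curve $F=0$ with $F=\mu|\bx|^4+|\bx|^2\ell(\bx)+Q(\bx)$, where $\ell$ is linear and $\deg Q\le 2$.
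In~\cite{AP} Theorem~\ref{th1} is carried over to these curves by means of pencils of quadrics. Step~3 gives a shorter way,
because it applies to any moving circle.

\begin{prop}\label{p1}
Let a smoothly moving circle $\omega$ touch a cyclic $F=0$ at two distinct nonsingular points $\bu_0(t),\bu_1(t)$, real or
complex, that depend smoothly on $t$. Then~{\rm(\ref{inv})} holds on any circle $\delta$ that meets $\omega$ at two distinct points.
\end{prop}
{\tt Proof.} Let $G(\bx,t)$ be the power with respect to $\omega$. The velocity $\bu_j'$ is tangent to the cyclic, hence to
$\omega$. So differentiating $G(\bu_j(t),t)=0$ gives $G_t(\bu_j)=0$. Thus the restrictions of $F$ and $G_t^2$ to $\omega$ are
trigonometric polynomials of degree at most two, both with double zeros at $\bu_0$ and $\bu_1$. Four zeros determine such a
polynomial up to a factor. Therefore either $F={\rm const}\cdot G_t^2$ on $\omega$, and~(\ref{signed}) gives~(\ref{inv}), or
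$G_t$ vanishes on $\omega$, and $d\bx=d\by=0$.

{\hfill $\Box$}

\bigskip
\begin{center}
\textbf{5. Emch's theorem for an arbitrary position of the circles}
\end{center}
\medskip

If $T=0$, then $\cM_i$ is a pencil and there are no circular series, so let $T\ne0$. We count all the curves~(\ref{G}) as
members of $\cM_i$. This adds at most two lines and two points, and Steps~2 and~3 remain valid. Let $t_k$ be the parameter
of $\omega_k$, and let $\varepsilon_k$ be the sign of $G_t(\bx_k,t_k)$. The following is the counterpart
of~\cite[Theorem~2]{AP}.

\begin{theorem}\label{th2}
Under a perturbation of a circular series with $\bx_1\notin\alpha_0\cup\alpha_1$, the differential
$\varepsilon_k\,\rho(\bx_k)\,d\bx_k$ is the same for all $k$.
\end{theorem}
{\tt Proof.} The sinusoid $G(\bx_{k+1},\cdot)$ has the two zeros $t_k$ and $t_{k+1}$. By~(b),
$G_t(\bx_{k+1},t_{k+1})=-G_t(\bx_{k+1},t_k)\ne0$. So~(\ref{signed}) says that $d\bx_k/G_t(\bx_k,t_k)$ does not depend on~$k$,
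and it remains to apply~(\ref{disc}).

{\hfill $\Box$}
\medskip

{\tt Proof of the Emch theorem.} Take a series with $\omega_{N+1}=\omega_1$. Then $\bx_{N+1}=\bx_1$. Indeed, otherwise
$\bx_{N+2}=\bx_1$, the sequence $\bx_1,\omega_1,\ldots,\omega_{N+1},\bx_{N+2}$ reads the same in both directions, and the two
neighbors of its middle term coincide, contrary to the definition of a series.

All the zeros involved are simple, so nearby series depend smoothly on $\bx_1$. Since $\varepsilon_{N+1}=\varepsilon_1\neq 0$,
Theorem~\ref{th2} gives $\rho(\bx_{N+1})\,d\bx_{N+1}=\rho(\bx_1)\,d\bx_1$. Integrating, we see that $\bx_{N+1}=\bx_1$, and hence
$t_{N+1}=t_1$, while $\bx_1$ runs over a small arc of~$\delta$.

We now pass from this arc to the whole set $E=\{(\bx,\bn):\ \bx\in\delta,\ |\bn|=1,\ G=0\}$. As $E$ may be disconnected, we
argue algebraically. At a point of $E$, the function $G$ does not vanish identically in $s$, because $\delta\notin\cM_i$. Nor
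does it vanish identically in $t$. Indeed, $\ba=0$ and $b=0$ would give $\bx=f_0\bc/T$ and $r_0=-f_0e/T$, whence
$f_0=f_0^2/T$, and so $r_0=0$ or $r_1=0$.

Thus there are two involutions of $E$: the first, $\sigma$, replaces $\bx$ by the other zero of $G$, and the second, $\tau$, does
the same to $\bn$ (a double zero stays in place). A step of the series is $\Phi=\tau\sigma$. The map $\tau$ is the reflection
$\bn\mapsto 2(\ba\cdot\bn)\,\ba/|\ba|^2-\bn$, and $\sigma$ is a reflection of the same form in a diameter of $\delta$. So
$\Phi^N$ is given by rational functions whose denominators do not vanish on~$E$. Its fixed points are therefore the zeros on
$E$ of a polynomial $H(\bx,\bn)$, the numerator of the squared distance from a point to its image.

By~(\ref{disc}), the points of $E$ over $\bx$ are given by $\bn_\pm=(-b\,\ba\pm\sqrt{TF}\,\ba^\perp)/|\ba|^2$. The product
$H(\bx,\bn_+)H(\bx,\bn_-)$ is even in the square root, so it is a polynomial in $\bx$ divided by a power of $|\ba|^2$. That
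polynomial vanishes on an arc of $\delta$, and hence on all of $\delta$. Thus $\Phi^N$ fixes one of the two points
$(\bx,\bn_\pm)$. They are interchanged by $\tau$, and $\tau\Phi\tau=\Phi^{-1}$, so it fixes both. Consequently, $\Phi^N$ is the
identity on~$E$.

{\hfill $\Box$}
\medskip

\end{document}
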